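\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Orb}{O}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Bounded sequences and the fundamental lemma]
{Bounded sequences, Hensel's lemma, and the spherical fundamental lemma}
\author{Claude}
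\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short deduction of the Langlands-Shelstad fundamental lemma
for the spherical Hecke algebra in positive characteristic from the
same statement in characteristic zero.  It applies to all unramified
groups, all unramified endoscopic data, and all primes.  Bounded
sequences in increasingly ramified $p$-adic fields, taken modulo an
ultrafilter, form a henselian ring with residue field
$\mathbb F_q((t))$.  One counting lemma over this ring compares Satake
transforms, orbital integrals, and Haar measures.  One lemma on Brauer
invariants compares transfer factors.
\end{abstract}

\maketitle

Let $G$ be an unramified reductive group over a nonarchimedean local
field, and let $H$ be an unramified endoscopic group, with embedding
$\xi:{}^LH\to{}^LG$.  Through the Satake isomorphism, $\xi$ induces a
homomorphism $b_\xi:\HH(G)\to\HH(H)$ of spherical Hecke algebras.  The
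fundamental lemma asserts that $f$ and $b_\xi(f)$ have matching orbital
integrals.  In characteristic zero it is a theorem of Ng\^o,
Waldspurger, and Hales (Theorem~\ref{thm:zero}).  Casselman, Cely, and
Hales deduced from that theorem the fundamental lemma in positive
characteristic $p$, for $p$ beyond an inexplicit bound that depends on
the root system \cite{CCH}.  This article starts from the same theorem
and reaches the same conclusion, for every $p$, by an elementary
argument (Theorem~\ref{thm:fl}).

The proof in \cite{CCH} uses motivic integration.  Since the transfer
principle discards finitely many primes, the whole Hecke algebra must
be treated at once, and this requires explicit formulas for $b_\xi$.
There are also global geometric proofs, due to Bouthier for a
restricted class of groups \cite{Bo}, and to Wang when $p$ exceeds
twice the Coxeter number \cite{Wang}.

The work closest to ours is that of Bartling and Ito \cite{BI}, who
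first proved Theorem~\ref{thm:fl} for every $p$.  They use the method
of close fields of Krasner, Deligne \cite{De}, and Kazhdan \cite{Ka}.
That method had been applied to orbital integrals on $\mathrm{GL}(n)$
in \cite{Le} and \cite{HL}, and had been suggested for the present
problem in \cite[\S1.3]{LMW}.  Our outline is theirs: fix one function
and one conjugacy class over $F=\mathbb F_q((t))$, lift them to a
sequence of fields $F_n$ of characteristic zero, and show that neither
side of the identity changes.  To show this, Bartling and Ito construct
a Witt vector affine Grassmannian over the family of fields, prove that
it is representable, and prove that lattice quotients of its affine
Springer fibers are algebraic spaces, perfectly of finite presentation.
They compare Galois groups by Deligne's isomorphism.  Their method also
gives geometric, parahoric, and twisted results that we do not consider.

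Our contribution is to do without this machinery, by means of two
observations.  First, Li-Huerta \cite{LH} introduced a henselian ring
of germs of \emph{convergent} sequences $x_n\in F_n$, on which
\cite{BI} is built.  We use instead all \emph{bounded} sequences modulo
an ultrafilter, a standard device in the model theory of valued fields
that goes back to \cite{AK}.  An orbit that existed over $F_n$ but not
over $F$ would then give a point of this ring, and Hensel's lemma rules
that out.  The resulting counting lemma (Lemma~\ref{lemma:count}) takes
the place of the finiteness theorems.  Second, apart from valuations,
each term of the transfer factor is the invariant of a Brauer class
defined over the ring.  Hensel's lemma compares such invariants directly
(Lemma~\ref{lemma:galois}), so that no theorem about close fields is
needed.  Besides Theorem~\ref{thm:zero}, we use only local class field
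theory and general facts about henselian rings and reductive groups.

\section{A henselian ring}

This section constructs the ring and proves the two lemmas on which
everything else rests.

\subsection{bounded sequences}

Let $k=\mathbb F_q$ have characteristic $p$.  Let $\Lambda_r$ be the
ring of Witt vectors of $\mathbb F_{q^r}$, and let $\Lambda=\Lambda_1$.
The letter $L$ denotes a nonarchimedean local field with residue field
$k$.  Its ring of integers $O_L$ is a $\Lambda$-algebra, its
uniformizers have valuation $1$, and $|x|=q^{-\ord x}$.  Set
\[
F=k((t)),\qquad F_n=\Lambda[1/p](\varpi_n),\quad\text{where }
\varpi_n^n=p,\quad n\ge1,
\]
with rings of integers $O$ and $O_n$.  Teichm\"uller expansions give a
bijection
\[
\iota_n:F_n\to F,\qquad \sum[c_i]\varpi_n^i\mapsto\sum c_it^i.
\]
It preserves valuations, satisfies $\iota_n(\varpi_nx)=t\,\iota_n(x)$,
and induces an isomorphism of $\Lambda$-algebras
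$O_n/\varpi_n^n\to O/t^n$.

Fix a nonprincipal ultrafilter $\UU$ on the positive integers.  A
statement holds for \emph{almost all} $n$ if it holds on a member of
$\UU$.  Thus either a statement or its negation holds for almost all
$n$.  Let $A$ be the ring of sequences $x=(x_n)$, with $x_n\in F_n$ and
$\sup|x_n|<\infty$, modulo equality for almost all $n$.  It suffices to
give such a sequence on a member of $\UU$.  The sequence
$\varpi=(\varpi_n)$ is a unit of $A$.

Since $F$ is locally compact, each $x\in A$ has a \emph{reduction}
\[
\bar x=\lim_{\UU}\iota_n(x_n)\in F.
\]
On $\varpi_n^{-m}O_n$, for $m\ge0$, the map $\iota_n$ respects sums and
products modulo $t^{n-2m}O$.  Hence reduction is a homomorphism of
$\Lambda$-algebras.  It is surjective, because each $\iota_n$ is.  For
every $m\in\Z$,
\begin{equation}\label{eqn:ord}
\ord\bar x\ge m\quad\Longleftrightarrow\quad
\ord x_n\ge m\ \text{ for almost all }n.
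\end{equation}

\begin{lemma}
The ring $A$ is local and henselian, with residue field $F$.
\end{lemma}

\begin{proof}
If $\bar x\ne0$, then $\ord x_n=\ord\bar x$ for almost all $n$, so $x$
is a unit.  Thus $A$ is local.  Let $P\in A[Z]$, and let $x\in A$
reduce to a simple root of $\bar P$.  For large $m$, the polynomial
\[
Q(Z)=\frac{P(x+\varpi^mZ)}{\varpi^mP'(x)}
\]
has reduction in $Z+tZ^2O[Z]$.  For almost all $n$, we then have
$Q_n\in Z+\varpi_nO_n[Z]$, and Hensel's lemma in $O_n$ gives a root
$z_n$ of $Q_n$ with $\ord z_n=\ord Q_n(0)$.  By (\ref{eqn:ord}),
$\bar z=0$.  So $x+\varpi^mz$ is a root of $P$ that lifts $\bar x$.
\end{proof}

We use Hensel's lemma in the following form: if $Y$ is a smooth scheme
over a henselian local ring, then every point of $Y$ with values in the
residue field lifts to the ring \cite[18.5.17]{EGA}.

The ring $A$ is the filtered colimit, over $I\in\UU$, of the rings of
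bounded sequences indexed by $I$.  A finite diagram of finitely
presented $A$-schemes descends to one of these rings.  It therefore has
a \emph{specialization} over $F_n$, well-defined for almost all $n$.
Group actions, torsors, smooth morphisms, and closed immersions
specialize to the same \cite[\S8, 17.7.8]{EGA}.  If $Y$ is affine and
finitely presented, then a point $y\in Y(A)$ is a sequence of points
$y_n\in Y(F_n)$ with bounded coordinates, and it has a reduction
$\bar y\in Y(F)$.

\subsection{the counting lemma}

In this subsection, all schemes are affine and finitely presented over
$A$.

\begin{definition}
Subsets $C_n\subseteq Y(F_n)$ \emph{converge} to $C\subseteq Y(F)$,
written $C_n\to C$, if the sequences $(y_n)$ with $y_n\in C_n$ for
almost all $n$ are exactly the points $y\in Y(A)$ with $\bar y\in C$.
\end{definition}

Convergence is preserved by finite intersections.  It is also preserved
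by inverse image under a closed immersion $Y'\to Y$, because
coordinates on $Y$ serve as coordinates on $Y'$.

\begin{lemma}[counting]\label{lemma:count}
Let a group scheme $J$ act on $Y$, and assume that the orbit map
$J\to Y$ of each point of $Y(A)$ is smooth.  Let $U_n\to U$ be
subgroups of $J(F_n)$ and $J(F)$, and let $C_n\to C$ be subsets of
$Y(F_n)$ and $Y(F)$ that are stable under these subgroups.  Suppose
that the reductions of $y^1,\dots,y^m\in Y(A)$ form a system of
representatives for the $U$-orbits in $C$, where $m\ge0$.  Then for
almost all $n$, the points $y^1_n,\dots,y^m_n$ form a system of
representatives for the $U_n$-orbits in $C_n$.
\end{lemma}

\begin{proof}
We have $y^i_n\in C_n$ for almost all $n$.  If $y^i_n=u_ny^j_n$ with
$u_n\in U_n$ for almost all $n$, then $u\in J(A)$, $\bar u\in U$, and
$\bar y^i=\bar u\bar y^j$.  Hence $i=j$.

Suppose that for almost all $n$, some $y_n\in C_n$ lies outside the $m$
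orbits.  Then $y\in Y(A)$ and $\bar y\in C$, so $\bar y=\bar u\bar y^i$
for some $i$ and some $\bar u\in U$.  The scheme
$\{u\in J\mid uy^i=y\}$ is smooth over $A$.  So $\bar u$ lifts to
$u\in J(A)$ with $uy^i=y$.  Then $u_n\in U_n$ and $u_ny^i_n=y_n$ for
almost all $n$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:vol}
Let $T$ be a torus over $A$.  Let $U_n\to U$ and $V_n\to V$ be compact
open subgroups of $T(F_n)$ and $T(F)$.  Then
$\vol(U_n)/\vol(V_n)=\vol(U)/\vol(V)$ for almost all $n$.
\end{corollary}

\begin{proof}
Lift representatives of $U/(U\cap V)$ to $T(A)$.  The lemma, with $T$
acting on itself, gives $[U_n:U_n\cap V_n]=[U:U\cap V]$ for almost all
$n$.  The same holds with $U$ and $V$ exchanged.
\end{proof}

\subsection{Galois extensions and Brauer invariants}

Let $E/F$ be a finite Galois extension with group $\Gamma$.  Reduction
is an equivalence between finite \'etale algebras over $A$ and over $F$
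\cite[18.5.15]{EGA}.  So $E$ lifts to a finite \'etale $A$-algebra
$A_E$, which is Galois with group $\Gamma$.  It is a henselian local
ring with residue field $E$.  Write $E_n$ for its specialization over
$F_n$.

\begin{lemma}\label{lemma:galois}
Let $\beta\in H^2(\Gamma,A_E^\times)$.  The following hold for almost
all $n$.
\begin{enumerate}
\item $E_n$ is a field, Galois over $F_n$ with group $\Gamma$.
\item If $E$ contains the unramified extension of degree $r$, then so
  does $E_n$, and the two resulting maps
  $\Gamma\to\operatorname{Gal}(\mathbb F_{q^r}/k)=\Z/r$ agree.
\item The classes $\beta_n\in H^2(\Gamma,E_n^\times)$ and
  $\bar\beta\in H^2(\Gamma,E^\times)$ have the same invariant in
  $\Q/\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $A_E=A[Z]/(P)$, with $P$ monic and $\bar P$ irreducible.  The
roots of $P_n$ are bounded independently of $n$, and so are the
coefficients of its monic factors.  A nontrivial factorization of $P_n$
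for almost all $n$ would therefore reduce to one of $\bar P$.  So the
Galois algebra $E_n$ is a field.

(2) The $\Gamma$-equivariant map $\Lambda_r\otimes_\Lambda F\to E$
lifts to an equivariant map $\Lambda_r\otimes_\Lambda A\to A_E$, which
we specialize.

(3) Let $d=|\Gamma|$ and $\inv\bar\beta=i/d$.  Let $D$ be the crossed
product of $A_E$ and $\Gamma$ defined by $\beta$.  Let $D'$ be the
cyclic algebra defined by $\Lambda_d\otimes_\Lambda A$, its Frobenius
automorphism, and the unit $\varpi^i$.  Both are Azumaya algebras of
degree $d$ over $A$.  The algebra $D'$ has invariant $i/d$ over $F$ and
over each $F_n$.  In particular, $D$ and $D'$ are isomorphic over $F$.
The scheme of isomorphisms between them is a $\mathrm{PGL}(d)$-torsor,
hence smooth.  So $D\cong D'$, and $D_n\cong D'_n$ for almost all $n$.
\end{proof}

\section{The Satake transform and orbital integrals}\label{sec:orb}

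In this section we apply the counting lemma to a single unramified
group.  The results will be used for both $G$ and $H$.

\subsection{unramified groups}

A based root datum with an automorphism $\theta$ of finite order
determines a quasi-split reductive group scheme $G$ over $\Lambda$,
with a pinning $(B_0,T_0,\{X_\alpha\})$.  Every unramified group over
$L$, together with a hyperspecial subgroup and a pinning of the
corresponding model over $O_L$, comes by base change from such a $G$.
The hyperspecial subgroup is then $K_L=G(O_L)$, and we give it volume
$1$.  We abbreviate $K=K_F$ and $K_n=K_{F_n}$.

Let $W$ be the absolute Weyl group, $\rho$ the half-sum of the positive
roots, $N_0$ the unipotent radical of $B_0$, and $G_{sc}$ the simply
connected cover of the derived group.  Let $P^+$ be the set of dominant
elements of $X_*(T_0)^\theta$.  The Hecke algebra $\HH(G)$ over $L$ has
as a basis the characteristic functions $f_\lambda$ of the sets
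$K_L\varpi_L^\lambda K_L$, where $\lambda\in P^+$ and $\varpi_L$ is a
uniformizer.  We use the symbol $f_\lambda$ for every $L$.

\begin{lemma}\label{lemma:cartan}
For each $\lambda\in P^+$, we have
$K_n\varpi_n^\lambda K_n\to Kt^\lambda K$.  In particular, $K_n\to K$.
\end{lemma}

\begin{proof}
Applying (\ref{eqn:ord}) to coordinates on $G$ over $\Lambda$, we get
$K_n\to K$.  A sequence in $K_n\varpi_n^\lambda K_n$ is thus a product
$y\varpi^\lambda y'$ in $G(A)$ with $\bar y,\bar y'\in K$.  Conversely,
let $g\in G(A)$ have reduction $\bar yt^\lambda\bar y'$ with
$\bar y,\bar y'\in K$.  Lift $\bar y$ to $y\in G(A)$, and set
$y'=\varpi^{-\lambda}y^{-1}g$.  Then $y'$ lifts $\bar y'$, so
$y_n,y'_n\in K_n$ for almost all $n$.
\end{proof}

\subsection{the Satake transform}

The Satake transform $f\mapsto\hat f$ is an isomorphism of $\HH(G)$
with $\CC[X_*(T_0)^\theta]^{W^\theta}$.  By its definition,
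\begin{equation}\label{eqn:satake}
\hat f_\lambda=\sum_iq^{-\langle\rho,\mu_i\rangle}e^{\mu_i},
\quad\text{if }\
K_L\varpi_L^\lambda K_L=\bigsqcup_i\varpi_L^{\mu_i}u^iK_L,
\quad u^i\in N_0(L).
\end{equation}
The next lemma is well known, as a consequence of Macdonald's formula.
It can be proved without that formula.

\begin{lemma}\label{lemma:satake}
For each $\lambda\in P^+$, the transform $\hat f_\lambda$ is the same
over $F$ and over almost all $F_n$.
\end{lemma}

\begin{proof}
Choose a decomposition as in (\ref{eqn:satake}) over $F$, and lift each
$u^i$ to $N_0(A)$.  Apply Lemma~\ref{lemma:count} to $G$ acting on
itself by right translation.  For almost all $n$, the elements
$\varpi_n^{\mu_i}u^i_n$ give such a decomposition over $F_n$, with the
same $\mu_i$.
\end{proof}

\subsection{stable conjugacy classes}\label{sec:stable}

Let $T$ be a maximal torus of $G$ over $A$ that is conjugate to $T_0$
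over $A_E$, for some $E$ that splits $G$.  Let $\gamma\in T(A)$ have
strongly regular reduction.  Strong regularity is an open condition.
So it holds for $\gamma$ at every point of $\operatorname{Spec}A$, and
for almost all $\gamma_n$.  The quotient $G/T=G_{sc}/T_{sc}$ is smooth
and affine over $A$ \cite[XXII, \S5.8]{SGA}.

\begin{lemma}\label{lemma:closed}
The morphism $G/T\to G$, $gT\mapsto g\gamma g^{-1}$, is a closed
immersion.
\end{lemma}

\begin{proof}
In every geometric fiber, the scheme-theoretic centralizer of $\gamma$
is $T$.  So the morphism is a monomorphism \cite[17.2.6]{EGA}, and it
is enough to show that it is proper \cite[18.12.6]{EGA}.  We may work
over $A_E$, where $T$ lies in a Borel subgroup $B=TN$.  Each
$\alpha(\gamma)-1$ is a unit.  Filtering $N$ by the height of roots, we
see that $u\mapsto u\gamma u^{-1}$ is an isomorphism of $B/T\cong N$
with $\gamma N$.  Hence $gT\mapsto(gB,g\gamma g^{-1})$ identifies $G/T$
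with the closed subscheme
\[
\{(gB,x)\mid g^{-1}xg\in\gamma N\}\subseteq G/B\times G.
\]
The projection $G/B\times G\to G$ is proper.
\end{proof}

Let $X_\gamma\subseteq G$ be the image.  For $L=F$ and for almost all
$L=F_n$, the set $X_\gamma(L)$ is the stable conjugacy class of
$\bar\gamma$ or of $\gamma_n$.

Let $x\in X_\gamma(A)$.  The fiber of $G_{sc}\to X_\gamma$ over $x$ is
a $T_{sc}$-torsor, and torsors under a split torus over a local ring
are trivial.  Therefore
\begin{equation}\label{eqn:g}
x=g\gamma g^{-1},\quad\text{for some } g\in G_{sc}(A_E).
\end{equation}
It follows that the orbit map $G\to X_\gamma$ of $x$ is smooth.  Since
$g^{-1}\sigma(g)\in T_{sc}(A_E)$ for $\sigma\in\Gamma$, the map
$\Int(g)$ descends to a closed immersion $j_x:T\to G$ over $A$.  In the
same way, each $x\in X_\gamma(L)$ gives the usual isomorphism $j_x$ of
$T$ with the centralizer $T_x$ of $x$ over $L$.

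\subsection{orbital integrals}

Choose a Haar measure on $T(L)$, and transport it to each $T_x(L)$ by
$j_x$.  For a function $\phi$ on $X_\gamma(L)$ that is invariant under
conjugation by $G(L)$, set
\[
\Orb(x,f)=\int_{G(L)/T_x(L)}f(gxg^{-1})\,d\dot g,
\qquad
\Orb^\phi(f)=\sum_x\phi(x)\Orb(x,f),
\]
where $x$ runs over the $G(L)$-conjugacy classes in $X_\gamma(L)$.  The
$K_L$-orbit of a point $x$ has measure $1/\vol(U_x)$, where
$U_x=j_x^{-1}(K_L)\subseteq T(L)$.  Hence
\begin{equation}\label{eqn:count}
\Orb^\phi(f_\lambda)=\sum_x\frac{\phi(x)}{\vol(U_x)},
\end{equation}
where $x$ now runs over the $K_L$-orbits in
$X_\gamma(L)\cap K_L\varpi_L^\lambda K_L$.  This set is compact and the
orbits are open in it, so the sum is finite.

\begin{proposition}\label{prop:orb}
Let $V_n\to V$ be compact open subgroups of $T(F_n)$ and $T(F)$, and
give them volume $1$.  Let $\phi_n$ and $\phi$ be invariant functions
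on $X_\gamma(F_n)$ and $X_\gamma(F)$.  Assume that for each
$x\in X_\gamma(A)$, we have $\phi_n(x_n)=\phi(\bar x)$ for almost all
$n$.  Then for each $\lambda\in P^+$,
\[
\Orb^{\phi_n}(f_\lambda)=\Orb^\phi(f_\lambda)
\quad\text{for almost all }n.
\]
\end{proposition}

\begin{proof}
Lift representatives of the orbits in (\ref{eqn:count}) over $F$ to
points $x^1,\dots,x^m$ of $X_\gamma(A)$.  By Lemmas~\ref{lemma:cartan}
and~\ref{lemma:closed},
\[
X_\gamma(F_n)\cap K_n\varpi_n^\lambda K_n\ \to\
X_\gamma(F)\cap Kt^\lambda K.
\]
By Lemma~\ref{lemma:count}, the points $x^i_n$ represent the orbits in
(\ref{eqn:count}) over $F_n$, for almost all $n$.  Let $x$ be one of
the $x^i$.  Since $j_x$ is a closed immersion, $U_{x_n}\to U_{\bar x}$.
Corollary~\ref{cor:vol} gives $\vol(U_{x_n})=\vol(U_{\bar x})$ for
almost all $n$.  Thus the two sums agree term by term.
\end{proof}

\section{Endoscopy}

We now state the fundamental lemma and carry it from the fields $F_n$
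to $F$.

\subsection{unramified endoscopic data}

Let $\hat G$ be the dual group, with its pinning, maximal torus
$\hat T$, and automorphism $\theta$.  Up to equivalence, an unramified
endoscopic datum is given by an element $s\in\hat T$, the group
$\hat H=C_{\hat G}(s)^0$ with a pinning whose torus is $\hat T$, a
pinned automorphism $\theta_H$ of $\hat H$ of finite order, and an
embedding
\[
\xi:\hat H\rtimes\Z\to\hat G\rtimes\Z
\]
over $\Z$ that extends the inclusion and whose image commutes with $s$.
Here $1\in\Z$ acts by $\theta_H$ and by $\theta$.  These data do not
involve a field.  Pullback along the map $W_L\to\Z$ from the Weil group
gives an endoscopic datum over each $L$.  Its endoscopic group comes
from a pinned group scheme $H$ over $\Lambda$, with torus $T_0^H$.  If
$\theta^r$ and $\theta_H^r$ are trivial, the identity map of $\hat T$
is dual to an isomorphism $\eta:T_0^H\to T_0$ over $\Lambda_r$.

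The target of the Satake transform is the ring of regular class
functions on $\hat G\rtimes\theta$.  Restriction along $\xi$ is a
homomorphism $\xi^*$ that does not depend on $L$, and $b_\xi(f)$ is the
element of $\HH(H)$ whose Satake transform is $\xi^*\hat f$.

Let $\Delta$ be the transfer factor $\Delta_0$ of \cite[\S3.7]{LS},
formed with our pinning of $G$ over $O_L$.  This is the canonical
normalization of \cite[\S7]{H93}, which is the one used in \cite{CCH}.
Its terms are recalled in Section~\ref{sec:xfer}.  The
\emph{fundamental lemma over $L$} is the identity
\begin{equation}\label{eqn:fl}
\sum_x\Delta(\gamma_H,x)\Orb(x,f)=\SO(\gamma_H,b_\xi(f)),
\end{equation}
for all $f\in\HH(G)$ and all strongly $G$-regular $\gamma_H\in H(L)$.
The sum runs over the conjugacy classes in $G(L)$ that match
$\gamma_H$, and $\SO$ is the sum of the orbital integrals over the
conjugacy classes in the stable class of $\gamma_H$.  The measures on
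the centralizers correspond under admissible embeddings.

We take the following theorem as known, as do \cite{CCH} and \cite{BI}.

\begin{theorem}[Ng\^o, Waldspurger, Hales]\label{thm:zero}
For every prime $p$, the identity (\ref{eqn:fl}) holds for all
unramified groups and unramified endoscopic data over every finite
extension of $\Q_p$.
\end{theorem}

For the unit element and large $p$, this follows from \cite{Ngo} and
either \cite{Wa} or \cite{CHL}.  The extension to the whole Hecke
algebra and to every $p$ is \cite{H95}; see also \cite[\S1.1]{LMW}.  We
keep the normalizations of class field theory that this theorem uses.
All that matters below is that they are the same for all fields.

\subsection{lifting admissible embeddings}\label{sec:lift}

Let $T_H\subseteq H$ and $T\subseteq G$ be maximal tori over $L$.  An
\emph{admissible embedding} is an $L$-isomorphism $T_H\to T$ that has
the form
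\begin{equation}\label{eqn:adm}
j=\Int(h)\circ\eta\circ\Int(h_H)^{-1},\qquad h\in G_{sc},\quad h_H\in H,
\end{equation}
over a separable closure.  Every $T_H$ has one.  Indeed, $T_H$ is a
twist of $T_0$ by a cocycle with values in $W$, and for a quasi-split
group over any field, every class in $H^1(L,W)$ is the type of a
maximal torus \cite{Gi}, \cite{Ra}.  The elements that match a strongly
$G$-regular $\gamma_H\in T_H(L)$ are the stable conjugates of
$j(\gamma_H)$.

\begin{lemma}\label{lemma:lift}
Every admissible embedding over $F$ is the reduction of an isomorphism
$j:T_H\to T$ of maximal tori over $A$ that has the form (\ref{eqn:adm})
over some $A_E$.  For almost all $n$, the specialization $j_n$ is
admissible.
\end{lemma}

\begin{proof}
The scheme of maximal tori of a reductive group is smooth, and so is
the transporter from one maximal torus to another
\cite[XXII, \S5.8]{SGA}.  Lift the two tori to $A$.  Choose $E$ that
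splits $G$ and $H$, and over which the two conjugating elements in
(\ref{eqn:adm}) are defined.  Lift these to points $h$ and $h_H$ of the
transporters over $A_E$, and define $j$ by (\ref{eqn:adm}).  For
$\sigma\in\Gamma$, the maps $j$ and $\sigma(j)$ are homomorphisms of
split tori over a local ring with the same reduction, so they are
equal.  Thus $j$ descends to $A$.  The last assertion follows by
specializing (\ref{eqn:adm}).
\end{proof}

\begin{proposition}\label{prop:delta}
Let $j$ be as in the lemma.  Let $\gamma_H\in T_H(A)$ have strongly
$G$-regular reduction, and set $\gamma=j(\gamma_H)$.  Then for each
$x\in X_\gamma(A)$,
\[
\Delta(\gamma_{H,n},x_n)=\Delta(\bar\gamma_H,\bar x)
\quad\text{for almost all }n.
\]
\end{proposition}

The proof is given in Section~\ref{sec:xfer}.

\subsection{fundamental lemma}

The following statement contains the main theorem of \cite{CCH}, with
no primes excluded.

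\begin{theorem}\label{thm:fl}
The fundamental lemma (\ref{eqn:fl}) for the spherical Hecke algebra
holds over every nonarchimedean local field, for every unramified
connected reductive group and every unramified endoscopic datum.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:zero}, we may take the field to be $F=k((t))$.  By
linearity, we may take $f=f_\lambda$.  Write
\[
b_\xi(f_\lambda)=\sum_\mu c_\mu f^H_\mu
\]
over $F$.  The sum is finite, and the equation is equivalent to
$\xi^*\hat f_\lambda=\sum c_\mu\hat f_\mu^H$.  By
Lemma~\ref{lemma:satake}, for $G$ and for $H$, it holds with the same
coefficients over almost all $F_n$.

Let $\bar\gamma_H\in H(F)$ be strongly $G$-regular.  Choose an
admissible embedding of its centralizer, and lift it to $j:T_H\to T$ by
Lemma~\ref{lemma:lift}.  Lift $\bar\gamma_H$ to $\gamma_H\in T_H(A)$,
and set $\gamma=j(\gamma_H)$.  Give volume $1$ to the subgroups
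$T(F_n)\cap K_n\to T(F)\cap K$ and to their inverse images under $j$.

Apply Proposition~\ref{prop:orb} to $G$, $\gamma$, and $\lambda$, with
$\phi_n=\Delta(\gamma_{H,n},\cdot)$ and
$\phi=\Delta(\bar\gamma_H,\cdot)$.  Its hypothesis is
Proposition~\ref{prop:delta}.  We find that the left side of
(\ref{eqn:fl}) has the same value at $\bar\gamma_H$ as at
$\gamma_{H,n}$, for almost all $n$.  Apply it again to $H$, $\gamma_H$,
and each of the finitely many $\mu$, with $\phi_n=\phi=1$.  We find the
same for the right side.  Choose one $n$ for which both conclusions
hold.  The two sides are equal over $F_n$ by Theorem~\ref{thm:zero},
and so they are equal over $F$.
\end{proof}

\section{Appendix on the transfer factor}\label{sec:xfer}

This section proves Proposition~\ref{prop:delta}.  In positive
characteristic, the formulas of \cite{LS} are read with a separable
closure in place of an algebraic closure.

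\subsection{duality for tori}

Let $S$ be a torus over $L$, split by a finite Galois extension $L'$
with group $\Gamma$.  For $i=0,1$, there is a pairing
\[
\langle\cdot,\cdot\rangle:
H^i(\Gamma,S(L'))\times H^{1-i}(\Gamma,\hat S)\to\CC^\times.
\]
For $i=1$, it is the Tate-Nakayama pairing.  For $i=0$, it is the
Langlands pairing of $S(L)$ with $H^1(W_L,\hat S)$, restricted to
classes inflated from $\Gamma$.  The Langlands pairing is functorial in
$S$, and for induced tori it is given by Shapiro's lemma and the
reciprocity map \cite{Yu}.  Let $\partial$ be the connecting map of the
exponential sequence
\[
0\to X^*(S)\to X^*(S)\otimes\CC\to\hat S\to1.
\]
The following formula is standard.  We include a proof, by reduction to
induced tori as in \cite{Yu}.

\begin{lemma}\label{lemma:cup}
We have
$\langle u,c\rangle=\exp\bigl(\pm2\pi\sqrt{-1}\,\inv(u\cup\partial c)\bigr)$,
where $u\cup\partial c\in H^2(\Gamma,L'^\times)$.  The sign depends
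only on $i$ and on the normalization of class field theory.
\end{lemma}

\begin{proof}
For $i=1$, this is the definition.  Let $i=0$.  Both sides are
functorial in $S$ and are unchanged when $L'$ is enlarged.  For
$S=\Gm$, over any local field, the formula is
\cite[XI, \S3, Prop.~2]{Se}.  Shapiro's lemma extends it to induced
tori, because corestriction preserves invariants.  In general, embed
$S$ in the induced torus $S'=\Res_{L'/L}S$, with quotient $S''$.  The
obstruction to lifting $c$ to the Galois cohomology group
$H^1(L,\hat S')$ lies in $H^2(L,\hat S'')=H^3(L,X^*(S''))$.  This group
vanishes, since $L$ has strict cohomological dimension $2$
\cite[VII, \S2]{NSW}.  So $c$ lifts after $L'$ is enlarged, and the
formula for $S$ follows from the formula for $S'$.
\end{proof}

\begin{corollary}\label{cor:pair}
Let $E/F$ be a finite Galois extension with group $\Gamma$, and let $S$
be a torus over $A$ that splits over $A_E$.  Let
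$u\in H^i(\Gamma,S(A_E))$ and $c\in H^{1-i}(\Gamma,\hat S)$, where
$i=0$ or $1$.  Then $\langle u_n,c\rangle=\langle\bar u,c\rangle$ for
almost all $n$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:galois} to
$\beta=u\cup\partial c\in H^2(\Gamma,A_E^\times)$.
\end{proof}

Compatibilities of this kind are proved by way of Deligne's isomorphism
in \cite{AV} and \cite{BI}.  Endoscopic characters are expressed as
Brauer invariants, for a different purpose, in \cite{GWZ}.

\subsection{reduction to finite embeddings}

Call $\xi$ \emph{finite} if $\xi(1\rtimes r)=1\rtimes r$ for some
$r\ge1$ such that $\theta^r$ and $\theta_H^r$ are trivial.  These are
the embeddings considered in \cite{CCH}.  We reduce
Proposition~\ref{prop:delta} to this case.

If $\theta^r$ and $\theta_H^r$ are trivial, then
$\xi(1\rtimes r)=z_0\rtimes r$, where $z_0$ centralizes the image of
$\xi$.  Hence $z_0\in Z(\hat H)^{\theta_H}$.  After replacing $r$ by a
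multiple, we may assume that $z_0$ lies in the identity component of
this group.  That component is a torus whose cocharacters are the
characters $H\to\Gm$ over $\Lambda$.  So $z_0=z^r$, where
$z=\prod\nu_i(c_i)$ for some such characters $\nu_i$ and some
$c_i\in\CC^\times$.  The embedding
$\xi'(y\rtimes m)=z^{-m}\xi(y\rtimes m)$ is finite.

The passage from $\xi'$ to $\xi$ affects only the term $\Delta_2$.  It
multiplies the cocycle $c$ of (\ref{eqn:c}) below by the unramified
cocycle with value $z$.  By the functoriality of the Langlands pairing,
this multiplies $\Delta$ by $\prod c_i^{\pm\ord\nu_i(\gamma_H)}$, with
a sign fixed by convention.  Since $\nu_i(\gamma_H)\in A^\times$, this
number is the same over $F$ and over almost all $F_n$, by
(\ref{eqn:ord}).

From now on, $\xi$ is finite.  We take $E$, $h$, and $h_H$ as in
Lemma~\ref{lemma:lift}, and enlarge $E$ to contain the unramified
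extension of degree $r$.  By Lemma~\ref{lemma:galois}, $\xi$ gives the
same map $\hat H\rtimes\Gamma\to\hat G\rtimes\Gamma$ for $F$ and for
almost all $F_n$.

\subsection{$\chi$-data and $a$-data}

Identify $X^*(T)$ with $X^*(T_0)$ by $h$.  An element $\sigma\in\Gamma$
acts on it by $\sigma_T=\omega(\sigma)\sigma$, where
$\omega(\sigma)\in W$ is the image of $h^{-1}\sigma(h)$.  This action
is the same over $A$, over $F$, and over almost all $F_n$.  The
following are then also the same for these fields: the $\Gamma$-module
$\hat T$ dual to $T$, the $\Gamma$-sets $\Phi_H\subseteq\Phi$ of roots
of $H$ and $G$, and the image $s_T$ of $s$ in
$H^0(\Gamma,\widehat{T_{sc}})$.

For $\alpha\in\Phi$, let $\Gamma_{+\alpha}$ and $\Gamma_{\pm\alpha}$ be
the stabilizers of $\alpha$ and of $\{\pm\alpha\}$, with fixed fields
$F_{+\alpha}$ and $F_{\pm\alpha}$ in $E$.  Choose $\chi$-data
$(\chi_\alpha)$ over $F$, with $\chi_\alpha=1$ when these two fields
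coincide.  Every $\chi_\alpha$ has finite order, because
$\chi_\alpha^2$ factors through the profinite group
$F_{+\alpha}^\times/F_{\pm\alpha}^\times$.  Enlarging $E$ once more, we
may regard $\chi_\alpha$ as a character of $\Gamma_{+\alpha}$.  By
class field theory, the axioms of $\chi$-data \cite[\S2.5]{LS} become
the following:
\begin{enumerate}
\item $\chi_{-\alpha}=\chi_\alpha^{-1}$, and
  $\chi_{\sigma\alpha}(\sigma\tau\sigma^{-1})=\chi_\alpha(\tau)$ for
  $\sigma\in\Gamma$ and $\tau\in\Gamma_{+\alpha}$;
\item if $\Gamma_{+\alpha}\ne\Gamma_{\pm\alpha}$, the composite of
  $\chi_\alpha$ with the transfer
  $\Gamma_{\pm\alpha}^{ab}\to\Gamma_{+\alpha}^{ab}$ is the nontrivial
  character of $\Gamma_{\pm\alpha}/\Gamma_{+\alpha}$.
\end{enumerate}
These conditions refer only to the $\Gamma$-set $\Phi$.  So the same
characters of the groups $\Gamma_{+\alpha}$ are $\chi$-data over almost
all $F_n$.

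The $\chi$-data determine embeddings $\xi_T:{}^LT\to{}^LG$ and
$\xi_{T_H}:{}^LT_H\to{}^LH$, and a cocycle $c$ with values in $\hat T$
such that
\begin{equation}\label{eqn:c}
\xi\circ\xi_{T_H}=c\cdot\xi_T
\end{equation}
\cite[\S\S2.5, 2.6, 3.5]{LS}.  The formulas for these embeddings
involve only the pinned dual groups, the action of $\Gamma$, choices of
gauges and of orbit and coset representatives, and values of the
$\chi_\alpha$ on products of an element of the Weil group with coset
representatives and their inverses.  They therefore factor through
$\Gamma$.  Making the same choices in $\Gamma$ for each field, we
obtain the same class $c\in H^1(\Gamma,\hat T)$ for $F$ and for almost
all $F_n$.

Next, consider families $(a_\alpha)_{\alpha\in\Phi}$ of units of $A_E$
such that
\[
a_{-\alpha}=-a_\alpha,\qquad a_{\sigma\alpha}=\sigma(a_\alpha).
\]
They are the $A$-points of a scheme that becomes isomorphic to
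$\Gm^{|\Phi|/2}$ over $A_E$, and is therefore smooth.  So any $a$-data
over $F$ lift to such a family.  We fix one.  It specializes to
$a$-data over almost all $F_n$.

\subsection{the five terms}

\begin{proof}[Proof of Proposition~\ref{prop:delta}]
We have $\Delta=\Delta_I\Delta_{II}\Delta_1\Delta_2\Delta_{IV}$
\cite[\S\S3.2--3.7]{LS}.  We compute each term with the data just
chosen.  Each formula below is to be reduced to $F$ or specialized to
$F_n$.

The first term is $\Delta_I=\langle u,s_T\rangle$, where
\[
u(\sigma)=h\,
\Bigl(\prod_{\alpha>0,\ \sigma_T^{-1}\alpha<0}\alpha^\vee(a_\alpha)\Bigr)\,
\mathsf n(\omega(\sigma))\,\sigma(h)^{-1}\in G_{sc}(A_E),
\]
and $\mathsf n:W\to G_{sc}(\Lambda_r)$ is the Tits section of the
pinning.  For almost all $n$, the specialization $u_n$ is a cocycle
with values in $T_{sc}(E_n)$ \cite[\S2.3]{LS}.  Since $A_E$ is finite
and free over $A$, an equation holds in $A_E$ if it holds in almost all
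$E_n$.  So $u$ is a cocycle with values in $T_{sc}(A_E)$.

The term $\Delta_{II}$ is the product, over representatives of the
$\Gamma$-orbits in $\Phi\setminus\Phi_H$, of
\[
\chi_\alpha(y_\alpha),\quad\text{where }
y_\alpha=(\alpha(\gamma)-1)/a_\alpha.
\]
The element $y_\alpha$ is a unit of $A_E$ fixed by $\Gamma_{+\alpha}$.
That is, it is an $A$-point of the induced torus $S_\alpha$ with
character lattice $\Z[\Gamma/\Gamma_{+\alpha}]$.  By Shapiro's lemma,
$\chi_\alpha$ lies in $H^1(\Gamma,\hat S_\alpha)$, and
$\chi_\alpha(y_\alpha)=\langle y_\alpha,\chi_\alpha\rangle$.

The term $\Delta_1$ is $\langle v,s_T\rangle^{-1}$, where
$v(\sigma)=g^{-1}\sigma(g)\in T_{sc}(A_E)$, with $g$ as in
(\ref{eqn:g}).

The term $\Delta_2$ is $\langle\gamma,c\rangle$, where
$\gamma\in T(A)$, with $c$ as in (\ref{eqn:c}).

By Corollary~\ref{cor:pair}, each of these four terms has the same
value over $F$ and over almost all $F_n$.  Finally,
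$\Delta_{IV}=|d|^{1/2}$, where
\[
d=\prod_{\alpha\in\Phi\setminus\Phi_H}(\alpha(\gamma)-1)\in A^\times,
\]
and $|d_n|=|\bar d|$ for almost all $n$ by (\ref{eqn:ord}).
\end{proof}

\end{document}
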